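\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newenvironment{proof}{\noindent\textit{Proof:}\\}{\hfill$\square$\bigskip}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title{\L ojasiewicz exponents of plane sections and Hilbert--Samuel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(A,\m)$ be a regular local ring containing a field and $I$ an $\m$-primary ideal. In characteristic zero, Hickel bounded the multiplicity of $I$ by the product of the \L ojasiewicz exponents of its generic plane sections. We show that this is the leading term of inequalities valid at every finite level. If integers $a_1\le\dots\le a_d$ bound these exponents, then for all $n$ and $t$ the colength of $I^n+\m^t$ is at most its value for a homogeneous complete intersection of degrees $a_1,\dots,a_d$. A weaker hypothesis on mixed multiplicities suffices, in any characteristic. We deduce the optimal bound for the colength of every level ideal of the asymptotic Samuel function of $I$.
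\end{abstract}

\section{Introduction}

Let $(A,\m,k)$ be a regular local ring of dimension $d\ge1$ and $I$ an $\m$-primary ideal. We write $\overline{v_I}(g)=\lim_{n}\mathrm{ord}_I(g^n)/n$ for the asymptotic Samuel function of $I$, and
$$I_{\ge\theta}=\{g\in A:\ \overline{v_I}(g)\ge\theta\},\qquad \theta\in\mathbb R_{>0},$$
for its level ideals. For an integer $n$, $I_{\ge n}$ is the integral closure of $I^n$. The \L ojasiewicz exponent of $I$ is $\nu_I^{(d)}=\overline{v_I}(\m)^{-1}$. In equal characteristic zero, Hickel ([Hi] Th.~1.1) proved that the restriction of $I$ to a generic $i$-plane has a well defined \L ojasiewicz exponent $\nu_I^{(i)}$, and that
\begin{equation}\label{hickel}
e(I)\le \nu_I^{(1)}\cdots\nu_I^{(d)}.
\end{equation}
More generally, the mixed multiplicities $e_j(I)=e(I^{[j]},\m^{[d-j]})$ satisfy $e_j(I)\le\nu_I^{(1)}\cdots\nu_I^{(j)}$ ([Hi] Rem.~4.3). Bivi\`a-Ausina and Fukui [B-F] extended (\ref{hickel}) to pairs of ideals. Equality for monomial ideals is studied in [B], and exponents of filtrations in [Ha].

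The inequality (\ref{hickel}) compares $I$ with a homogeneous complete intersection of degrees $\nu_I^{(i)}$, but only through the leading coefficient of a Hilbert--Samuel polynomial. We prove that the comparison holds for the functions themselves. For positive integers $a=(a_1,\dots,a_d)$, $n$, $t$, put
$$N_a(n,t)=\#\Big\{\alpha\in\N^d:\ \sum_i\lfloor\alpha_i/a_i\rfloor<n,\ \ |\alpha|<t\Big\}.$$
This is the colength of $(X_1^{a_1},\dots,X_d^{a_d})^n+(X_1,\dots,X_d)^t$ in $k[X]$.

\begin{theo}\label{main}\textrm{ }\\
Let $(A,\m,k)$ be a regular local ring of dimension $d$ containing a field, and $I$ an $\m$-primary ideal. Let $a_1\le\dots\le a_d$ be positive integers such that
\begin{equation}\label{hyp}
e_j(I)\le a_1\cdots a_j,\qquad 1\le j\le d.
\end{equation}
(In characteristic zero this holds whenever $a_i\ge\nu_I^{(i)}$ for all $i$.)
\begin{itemize}
\item[1)] For all integers $n,t\ge1$,
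$$\ell\big(A/(I^n+\m^t)\big)\le N_a(n,t).$$
\item[2)] If moreover $a_d\ge\nu_I^{(d)}$, then for every real $\theta>0$,
$$\ell(A/I_{\ge\theta})\le\#\Big\{(\alpha,\beta)\in\N^d\times\N^d:\ \beta_i<a_i\ \text{for all } i,\ \ |\alpha|+\frac{|\beta|}{a_d}<\theta\Big\}.$$
\end{itemize}
\end{theo}

Both bounds are optimal. For every $a$ there is a single ideal, with $\nu_I^{(i)}=a_i$, which gives equality for all $n$, $t$ and $\theta$ (section 5). To see (\ref{hickel}) as the leading term, choose $b$ such that the $b\nu_I^{(i)}$ are integers, apply 1) to $I^b$, and let $t$ and then $n$ tend to infinity. This is not a new proof of (\ref{hickel}), since the passage from the exponents to (\ref{hyp}) is Hickel's.

When all the $a_i$ are equal to $c$, (\ref{hyp}) reduces to $e(I)\le c^d$. So $k[X]/(X_1^c,\dots,X_d^c)$ has the largest Hilbert--Samuel function among all equicharacteristic Artinian local complete intersections of embedding dimension at most $d$ and length at most $c^d$. For $d=2$ this follows from Macaulay's description of their Hilbert functions [Mac]. For $d=3$ these functions are only partly understood, see [J-M-R]. One cannot argue directly with initial forms, because the initial ideal of $I$ need not contain a regular sequence of degrees $a_i$ (Remark \ref{example}).

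The proof turns the local question into a global one. After some recollections in section 2, we construct in section 3 a finite cover of $\PP^d$ carrying a copy of the pair $(I,\m)$ at every point above a large grid. The equations of the grid belong to $I$ at these points, and the copies of $\m$ have an almost maximal Seshadri constant (Th.~\ref{cover}). The pigeonhole argument used there is modelled on the gap lemma of Ein, K\"uchle and Lazarsfeld [E-K-L], and the result is in the spirit of K\"uchle's asymptotic bound at many general points [K]. In section 4 we pass to characteristic $p$, where Frobenius converts asymptotic estimates into exact ones. For this we use the line bundles on $(\PP^1)^d$ behind the lim Ulrich sequences of Ma [Ma] and Iyengar--Ma--Walker [I-M-W], which go back to Eisenbud and Schreyer [E-S]. Section 5 treats the cases of equality.

\section{Recollections and notation}

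\subsection{Multiplicities}

The numbers $e_j(I)$ do not change when $I$ is replaced by a reduction. One has $e_0(I)=1$, $e_d(I)=e(I)$, and $j\mapsto\log e_j(I)$ is convex. If $k$ is infinite, general elements $f_1,\dots,f_d$ of $I$ generate a reduction, general elements $x_1,\dots,x_d$ of $\m$ generate $\m$, and
\begin{equation}\label{mixed}
e_j(I)=\ell\big(A/(f_1,\dots,f_j,x_{j+1},\dots,x_d)\big),\qquad 0\le j\le d.
\end{equation}
See [T] and [H-S] chap.~17.

Varieties and curves are integral and defined over an algebraically closed field. If $\fa$ is an ideal sheaf of finite colength on a variety $W$, or on a scheme to which $W$ maps finitely, $e(\fa,W)$ denotes the sum of the Samuel multiplicities of $\fa\cO_W$ at the points of $W$. This extends additively to cycles of pure dimension. For a finite surjective morphism $W\to W'$ of varieties and $\fa$ on $W'$, one has the \textit{projection formula} $e(\fa,W)=\deg(W/W')\,e(\fa,W')$ ([F] \S4.3).

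Let $M,M'$ be finite modules over $k[[v_1,\dots,v_d]]$ with $\dim M+\dim M'=d$, whose tangent cones meet only at the origin. Then
\begin{equation}\label{serre}
\sum_i(-1)^i\ell\big(\mathrm{Tor}_i(M,M')\big)=e(M)\,e(M').
\end{equation}
Indeed, the left side is the multiplicity of the diagonal ideal on $M\widehat\otimes_kM'$ ([S] chap.~V.B), and the hypothesis says that on this module the diagonal ideal is a reduction of the maximal ideal.

\subsection{Two asymptotic estimates}

Let $A=k[[x_1,\dots,x_d]]$ have characteristic $p>0$, let $J$ be $\m$-primary and let $M$ be a finite $A$-module of rank $r$. For $q$ a power of $p$, let $J^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $J$. Then
\begin{equation}\label{HK}
\ell(M/J^{[q]}M)\ge r\,q^d\,\ell(A/J)-O(q^{d-1}).
\end{equation}
This holds because there is a map $M\to A^r$ with cokernel of dimension $<d$, and $\ell(A/J^{[q]})=q^d\ell(A/J)$ by flatness of Frobenius.

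Let $\mathcal E$ be a coherent sheaf of rank $r$ on $(\PP^1)^d$ over a field, and fix integers $m_1,\dots,m_d$. Then for every $i$
\begin{equation}\label{coh}
h^i\big(\mathcal E(qm_1,\dots,qm_d)\big)=r\,h^i\big(\cO(qm_1,\dots,qm_d)\big)+O(q^{d-1}).
\end{equation}
To see this, take an injection $\cO(-c,\dots,-c)^r\to\mathcal E$. Its cokernel has dimension $<d$, so it contributes $O(q^{d-1})$ ([L] Ex.~1.2.33, valid over any field). The K\"unneth formula does the rest.

\section{Finite covers with almost maximal Seshadri constant}

In this section $k$ is algebraically closed and $Q=(f_1,\dots,f_d)$ is an $\m$-primary ideal of $A=k[[x_1,\dots,x_d]]$. We put $e=e(Q)=\ell(A/Q)$. We are given positive real numbers $b_1\le\dots\le b_d$ such that
\begin{equation}\label{hypb}
\ell\big(A/(f_1,\dots,f_j,x_{j+1},\dots,x_d)\big)\le b_1\cdots b_j\quad(1\le j\le d),\qquad e=b_1\cdots b_d .
\end{equation}
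Fix an integer $D\ge1$ and subsets $S_i\subset k$ with $\#S_i=\lfloor b_iD\rfloor$. Let $\Xi=S_1\times\dots\times S_d\subset\Af^d\subset\PP^d$, and let $u_1,\dots,u_d$ be the coordinates on this $\Af^d$.

\begin{theo}\label{cover}\textrm{ }\\
There exist an algebraically closed field $\Omega\supset k$, a variety $X$ over $\Omega$, a finite surjective morphism $\varphi:X\to\PP^d_\Omega$ and, for each $P\in\varphi^{-1}(\Xi)$, a local $\Omega$-homomorphism $\iota_P:\Omega[[x]]\to\widehat\cO_{X,P}$, with the following properties.
\begin{itemize}
\item[a)] $\iota_P(Q)$ and the maximal ideal of $\varphi(P)$ generate the same ideal of $\widehat\cO_{X,P}$.
\item[b)] Let $\fa\subset\cO_X$ be the ideal generated by $\iota_P(\m)$ at each $P$ and trivial elsewhere, and let $H$ be the pull-back of a hyperplane. Then every curve $\Gamma\subset X$ satisfies
$$e(\fa,\Gamma)\le(D+d)\,(H\cdot\Gamma).$$
\end{itemize}
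\end{theo}

We first give the construction. By Nakayama's lemma, the ideals in (\ref{hypb}) do not change if the $f_i$ are modified in high order. So we may assume that $f_i$ is a polynomial of the form $x_i^m+(\text{terms of degree}<m)$, with $m$ invertible in $k$. Then $f=(f_1,\dots,f_d)$ extends to a finite morphism $f:\PP^d\to\PP^d$. It is separable, since the top term of its Jacobian is $m^d\prod x_i^{m-1}$. Write $v_1,\dots,v_d$ for the affine coordinates on the target.

Let $Y$ be the normalization of the target in the Galois closure of $k(x)/k(f)$, with group $G$. We have finite morphisms $\rho:Y\to\PP^d$ and $\pi=f\circ\rho$. The group $G$ is transitive on the fibres of $\pi$, and the subgroup fixing $k(x)$ is transitive on those of $\rho$. Fix $y_0\in\rho^{-1}(0)$. For each $y\in\pi^{-1}(0)$ choose $g_y\in G$ with $g_y(y)=y_0$, and choose it in that subgroup when $\rho(y)=0$. Then $\iota_y=(\rho\circ g_y)^*$ is a local homomorphism $k[x]_{(x)}\to\cO_{Y,y}$ sending $f_i$ to $\pi^*v_i$. Let $\fa_Y\subset\cO_Y$ be generated by $\iota_y(x_1),\dots,\iota_y(x_d)$ at each such $y$, and trivial elsewhere.

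For $\xi\in\Xi$ let $\Lambda_\xi$ be a $d\times d$ matrix, the entries of all these matrices being independent indeterminates. Let $\Omega$ be the algebraic closure of the field they generate over $k$. Let $\gamma_\xi$ be the automorphism $u\mapsto\Lambda_\xi(u-\xi)$ of $\PP^d_\Omega$, and form the fibre product
$$\cX=\big\{(u,(y_\xi)_{\xi})\in\PP^d_\Omega\times Y_\Omega^{\,\Xi}:\ \pi(y_\xi)=\gamma_\xi(u)\ \text{for all }\xi\big\}.$$
The first projection $\varphi:\cX\to\PP^d_\Omega$ is finite and surjective. Let $\fa_\xi$ be the pull-back of $\fa_Y$ by the projection of index $\xi$. It is cosupported on $\varphi^{-1}(\xi)$. Put $\fa=\prod_\xi\fa_\xi$.

We take for $X$ an irreducible component of $\cX_{\mathrm{red}}$ mapping onto $\PP^d_\Omega$. For $P$ above $\xi$, we define $\iota_P$ by composing $\iota_y$ with the projection of index $\xi$, where $y$ is the image of $P$. Then $\iota_P(f)=\Lambda_\xi(u-\xi)$, which gives a). For b), we begin with the subvarieties that do not depend on the $\Lambda_\xi$.

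\begin{lem}\label{rigid}\textrm{ }\\
Let $Z\subset\PP^d_\Omega$ be a subvariety of dimension $j\ge1$, defined over $k$ and meeting $\Af^d$. Let $W\subset\cX$ be a subvariety with $\varphi(W)=Z$. Then $e(\fa,W)\le D^j\,(H^j\cdot W)$.
\end{lem}

\begin{proof}
Fix $\xi\in\Xi$, and put $Z'=\gamma_\xi(Z)$ and $\widetilde Z=\pi^{-1}(Z')_{\mathrm{red}}$. We claim that
\begin{equation}\label{three}
\frac{e(\fa_\xi,W)}{\deg(W/Z)}=\frac{e(\fa_Y,\widetilde Z)}{\#G}=\frac{\mult_0f^{-1}(Z')}{e}\le\frac{\mult_\xi Z}{b_{d-j+1}\cdots b_d}.
\end{equation}
All terms vanish if $\xi\notin Z$, so assume $\xi\in Z$. The variety $Z'$ contains a point whose coordinates are algebraically independent over $k$. Hence $\pi$ and $f$ are \'etale over the generic point of $Z'$. By the transitivity of $G$, every component of $\widetilde Z$ maps onto $Z'$. Thus $\pi_*[\widetilde Z]=\#G\,[Z']$ and $\rho_*[\widetilde Z]=\deg\rho\,[f^{-1}(Z')]$.

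For the first equality, consider over $k$ the varieties $Z^\circ=(Z\cap\Af^d)\setminus\{\xi\}$ and $Y^\circ=\pi^{-1}(\Af^d\setminus\{0\})$, and the set
$$\{(\Lambda,z,y)\in GL_d\times Z^\circ\times Y^\circ:\ \Lambda(z-\xi)=\pi(y)\}.$$
It is a locally trivial fibration over $Z^\circ\times Y^\circ$ whose fibre, the stabilizer of a nonzero vector, is irreducible. So it is irreducible, and so is its generic fibre over $GL_d$. Therefore $\mathrm{Aut}(\Omega/k(\Lambda_\xi))$ permutes the components $W'$ of $\widetilde Z$ transitively. As $\fa_Y$ is defined over $k$, the ratio $e(\fa_Y,W')/\deg(W'/Z')$ is the same for all $W'$, and so equals $e(\fa_Y,\widetilde Z)/\#G$. The projection of index $\xi$ maps $W$ finitely onto one of the $W'$, and the projection formula gives the first equality.

For the second, $\widetilde Z$ is $G$-stable, so all the points of $\pi^{-1}(0)$ contribute equally to $e(\fa_Y,\widetilde Z)$. At the points of $\rho^{-1}(0)$, $\fa_Y$ is the pull-back of $(x)$ by $\rho$. The projection formula gives
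$$e(\fa_Y,\widetilde Z)=\kappa\,\mult_0f^{-1}(Z'),\qquad \kappa=\deg\rho\cdot\frac{\#\pi^{-1}(0)}{\#\rho^{-1}(0)}.$$
The same computation for the ideal $(v)\cO_Y$ on $Y$ itself gives $\#G=\kappa e$, whence the second equality.

For the inequality, view $\Omega[[x]]$ as a finite free $\Omega[[v]]$-module through $f$. Put $x'=(x_{d-j+1},\dots,x_d)$, $M=\widehat\cO_{Z',0}$ and $M'=\Omega[[x]]/(x')$. The multiplicity of $M'$ over $\Omega[[v]]$ is that of the ideal $QM'$. It is at most $\ell(M'/(f_1,\dots,f_{d-j}))\le b_1\cdots b_{d-j}$. The tangent cone of $M'$ has dimension $d-j$ and is defined over $k$. That of $M$ is the image, under the generic matrix $\Lambda_\xi$, of a cone of dimension $j$ defined over $k$. So the two cones meet only at the origin and (\ref{serre}) applies. The Koszul complex of $x'$ on $\Omega[[x]]$ is a free resolution of $M'$ over $\Omega[[v]]$. Hence the left side of (\ref{serre}) is the multiplicity of $(x')$ on $M\otimes_{\Omega[[v]]}\Omega[[x]]$, which is at least $\mult_0f^{-1}(Z')$. We obtain $\mult_0f^{-1}(Z')\le b_1\cdots b_{d-j}\mult_\xi Z$. Since $e=b_1\cdots b_d$, (\ref{three}) is proved.

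It remains to sum over $\xi$. The polynomials $F_i=\prod_{c\in S_i}(u_i-c)$ define a finite map $F:\Af^d\to\Af^d$. A general linear subspace of codimension $j$ through the origin meets $F(Z\cap\Af^d)$ in a finite set. So for general constants $c_{il}$, the $j$ polynomials
$$F_i+\sum_{l\le d-j}c_{il}F_l,\qquad d-j<i\le d,$$
have finitely many common zeros on $Z\cap\Af^d$. They vanish on $\Xi$ and have degrees at most $b_iD$. B\'ezout's inequality for isolated intersections ([F] chap.~12) gives
$$\sum_{\xi\in\Xi}\mult_\xi Z\le D^j\,b_{d-j+1}\cdots b_d\,\deg Z.$$
Combining this with (\ref{three}) proves the lemma.
\end{proof}

\noindent\textit{Proof of \ref{cover} b):}\\
For a curve $\Gamma\subset\cX$ put $\mu_\xi(\Gamma)=e(\fa_\xi,\Gamma)/(H\cdot\Gamma)$ and $\mu(\Gamma)=\sum_\xi\mu_\xi(\Gamma)$. Since $\fa_\xi$ contains the pull-back of the maximal ideal of $\xi$,
\begin{equation}\label{one}
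0\le\mu_\xi(\Gamma)\le\frac{\mult_\xi\varphi(\Gamma)}{\deg\varphi(\Gamma)}\le1 .
\end{equation}
Suppose that $\mu(\Gamma_0)>D+d$ for some curve $\Gamma_0$. Let $Z$ be the smallest closed subset of $\PP^d_\Omega$ that is defined over $k$ and contains $\varphi(\Gamma_0)$. It is irreducible, has positive dimension and meets $\Xi$. For an integer $i\ge1$, let $B(i)\subset Z$ be the closure of the union of the $\varphi(\Gamma)$, where $\Gamma$ runs over the curves in $\varphi^{-1}(Z)$ with $\mu(\Gamma)>D+i$. Define $B_\xi(i)$ in the same way with $\mu-\mu_\xi$ in place of $\mu$. By (\ref{one}),
\begin{equation}\label{sandwich}
B(i+1)\subset B_\xi(i)\subset B(i).
\end{equation}

We first show that $B(1)\ne Z$. Let $W$ be an irreducible component of $\varphi^{-1}(Z)$ mapping onto $Z$. By Lemma \ref{rigid}, for large $m$ the colength of $\fa^m\cO_W$ is less than $h^0(W,\cO(m(D+1)H))$. So some nonzero section of this line bundle lies in $\fa^m\cO_W$. Every curve of $W$ with $\mu>D+1$ is contained in its zero set. These zero sets, and the other components of $\varphi^{-1}(Z)$, have proper images in $Z$, so $B(1)\ne Z$.

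Now choose successively irreducible components $T_i$ of $B(i)$ such that
$$\varphi(\Gamma_0)\subset T_d\subset T_{d-1}\subset\dots\subset T_1\subsetneq Z.$$
Their dimensions lie between $1$ and $d-1$. For $d=1$ this is already absurd. Otherwise $T_i=T_{i+1}$ for some $i$. Call this variety $T$. By (\ref{sandwich}), $T$ is an irreducible component of $B_\xi(i)$ for every $\xi$.

Let $K_\xi$ be the field generated over $k$ by the entries of the $\Lambda_{\xi'}$ with $\xi'\ne\xi$. Let $\cX_\xi$ be the fibre product defined like $\cX$ but without the factor of index $\xi$. The map $\cX\to\cX_\xi$ is finite and surjective. So, by the projection formula, $B_\xi(i)$ can equally be defined from the curves of $\cX_\xi$ and the ideals $\fa_{\xi'}$, $\xi'\neq\xi$. The scheme $\cX_\xi$, these ideals and $Z$ are defined over $K_\xi$. Hence $B_\xi(i)$ is stable under $\mathrm{Aut}(\Omega/\overline{K_\xi})$. It is therefore defined over the fixed field $\overline{K_\xi}$ of this group, and so is its component $T$.

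The smallest field of definition over $k$ of the ideal of $T$ is thus contained in $\bigcap_\xi\overline{K_\xi}$. This intersection is $k$. Indeed, the field generated by the entries of all the matrices is purely transcendental over each $K_\xi$. So the minimal polynomial over that field of an element of the intersection has its coefficients in $\bigcap_\xi K_\xi=k$. Thus $T$ is defined over $k$, which contradicts the minimality of $Z$.\hfill$\square$

\section{Proof of \ref{main}}

\subsection{Reduction to positive characteristic}

Fix $n$ and $t$. Completing $A$ and extending the coefficient field change neither colengths nor mixed multiplicities. So, to prove 1), we may assume $A=k[[x_1,\dots,x_d]]$ with $k$ algebraically closed. Choose the $x_i$ and a reduction $Q=(f_1,\dots,f_d)$ of $I$ as in (\ref{mixed}). Since $Q\subset I$, it suffices to bound the colength of
$$J=Q^n+\m^t .$$

Choose $c\in[1,a_d]$ such that the numbers $b_i=\min(a_i,c)$ have product $e=e(I)$. Let $j_0$ be the number of indices with $a_i<c$. The inequality $e_j(I)\le b_1\cdots b_j$ holds for $j\le j_0$ and for $j=d$. It holds in between, because there $\log e_j(I)$ is convex and $\log(b_1\cdots b_j)$ is affine in $j$. From now on we use only (\ref{hypb}) and the inequalities $b_i\le a_i$.

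As before, we may take the $f_i$ to be polynomials. Suppose $k$ has characteristic zero, and choose $m$ such that $\m^m$ lies in each of the ideals $Q_j=(f_1,\dots,f_j,x_{j+1},\dots,x_d)$. The colengths of $J$, $Q_j+\m^m$ and $Q_j+\m^{m+1}$ are the coranks of finitely many matrices with entries in a finitely generated subring of $k$. Invert a nonzero minor of maximal size of each matrix, and reduce modulo a maximal ideal. All these colengths are preserved, and so are those of the $Q_j$ by Nakayama's lemma. We may therefore assume that $k$ is algebraically closed of characteristic $p>0$.

\subsection{Bounding the Hilbert--Samuel function}

Let $D\ge1$ be such that $\lambda=D+d+1$ is prime to $p$. Choose monic polynomials $\Phi_i$ in one variable over $k$, of degree $a_i$, with distinct nonzero roots. Then $\Phi_i(u_i^\lambda)$ has $a_i\lambda\ge b_iD$ distinct roots, and we take $S_i$ among them. Apply Theorem \ref{cover}, and replace $k$ by $\Omega$.

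Put $\delta=\deg\varphi$ and $\cO=\prod_{P\in\varphi^{-1}(\Xi)}\widehat\cO_{X,P}$. The maps $\iota_P$ make $\cO$ a finite $A$-algebra. Let $r$ be its rank. By a) and the projection formula,
\begin{equation}\label{rank}
r\,e=\delta\,\#\Xi\qquad\text{and}\qquad\Phi_i(u_i^\lambda)\in Q\cO .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
r\,\ell(A/J)\le\delta\,\lambda^d\,N_a(n,t).
\end{equation}
This gives $\ell(A/J)\le N_a(n,t)\,e\lambda^d/\#\Xi$. Since $\#\Xi=\prod\lfloor b_iD\rfloor\sim eD^d$, assertion 1) follows by letting $D$ tend to infinity.

Take for $H$ the pull-back of the hyperplane at infinity. Let $R$ be the coordinate ring of $X\setminus H$, and $R_m=H^0(X,\cO_X(m\lambda H))\subset R$.

\medskip
\noindent\textit{Step 1: global approximations of the coordinates.}
Let $E$ be the exceptional divisor of the blowing-up of $\fa$ in $X$. By b), $(D+d)H-E$ has nonnegative degree on strict transforms of curves. It has positive degree on contracted curves, so it is nef. As $mH-E$ is ample for large $m$, the divisor $\lambda H-E$ is ample. Hence for large $s$ the line bundle $\cO(s\lambda H-(s+1)E)$ is globally generated and has no $H^1$, and its direct image on $X$ is $\fa^{s+1}\cO_X(s\lambda H)$. So the map $R_s\to\cO/\m^{s+1}\cO$ is onto, and its kernel has no base point on $H$.

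Fix such an $s$ which is a power of $p$. Choose successively general $y_1,\dots,y_d\in R_s$ subject to
$$y_i\equiv x_i^s\pmod{\m^{s+1}\cO}.$$
As sections of $\cO_X(s\lambda H)$, they have no common zero on $H$. Thus $\psi=(1:y_1:\dots:y_d)$ is a finite morphism $X\to\PP^d$ of degree $\delta(\lambda s)^d$, which pulls the hyperplane at infinity back to $s\lambda H$.

\medskip
\noindent\textit{Step 2: the spaces $V_m$.}
Let $\tau$ be an indeterminate, $K=k(\tau)$, and let $\sigma_1,\dots,\sigma_d$ be the elementary symmetric polynomials in $z_1,\dots,z_d$. The map $z\mapsto(\tau^s\sigma_1(z),\dots,\tau^s\sigma_d(z))$ extends to a finite flat morphism $(\PP^1_K)^d\to\PP^d_K$ of degree $d!$. Let $\widetilde X$ be its fibre product with $\psi$. Let $H_i\subset\widetilde X$ be the divisor $z_i=\infty$. Then $s\lambda H$ pulls back to $H_1+\dots+H_d$, and the complement of this divisor has coordinate ring
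$$\widetilde R=(R\otimes_kK)[z]/(\tau^s\sigma_i(z)-y_i)_{1\le i\le d}.$$
This ring is free of rank $d!$ over $R\otimes_kK$.

Let $q$ be a variable power of $p$. All the constants in the $O(\cdot)$ below are independent of $q$. For $m\in\mathbb Z$ put
$$\cU_m=\cO_{\widetilde X}\Big(\sum_{i=1}^dq(m+i)H_i\Big),\qquad V_m=H^0(\widetilde X,\cU_m)\subset\widetilde R.$$
If $m\ge-d$, then either all the $m+i$ are positive or one of them is zero. Apply (\ref{coh}) to the direct image of $\cO_{\widetilde X}$ on $(\PP^1_K)^d$, which has rank $\delta(\lambda s)^d$. For fixed $m\ge-d$ and $i\ge1$ we get
\begin{equation}\label{ulrich}
\dim_KV_0=d!\,\delta(\lambda sq)^d+O(q^{d-1}),\qquad h^i(\cU_m)=O(q^{d-1}).
\end{equation}
Put $\mathcal B=\widetilde R\otimes_R(\cO/J^{[sq]}\cO)$. By (\ref{HK}),
\begin{equation}\label{lower}
\dim_K\mathcal B\ge d!\,r\,(sq)^d\,\ell(A/J)-O(q^{d-1}).
\end{equation}
We now estimate the image of $V_{t-1}$ in $\mathcal B$ from both sides.

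\medskip
\noindent\textit{Step 3: the image of $V_{t-1}$ has dimension at most $N_a(n,t)\dim_KV_0+O(q^{d-1})$.}
Put $g_i=u_i^{\lambda sq}$. The sections $1,g_1,\dots,g_d$ generate $\cO_{\widetilde X}(q\sum H_i)$. So their Koszul complex
$$0\to\cU_{m-d}\to\dots\to\cU_{m-1}^{\binom{d+1}{2}}\to\cU_m^{\,d+1}\to\cU_{m+1}\to0$$
is exact. The codimension of $V_m+\sum g_iV_m$ in $V_{m+1}$ is therefore at most $\sum_{i=1}^d\binom{d+1}{i+1}h^i(\cU_{m-i})$. For $m\ge0$ this is $O(q^{d-1})$ by (\ref{ulrich}). By induction, $\sum_{|\alpha|<t}g^\alpha V_0$ has codimension $O(q^{d-1})$ in $V_{t-1}$.

Since $sq$ is a power of $p$, $\Phi_i(u_i^\lambda)^{sq}$ is a monic polynomial of degree $a_i$ in $g_i$. By (\ref{rank}), any product of $n$ of these polynomials vanishes in $\mathcal B$. So in $\mathcal B$, a monomial $g^\alpha$ with $\sum\lfloor\alpha_i/a_i\rfloor\ge n$ is a linear combination of monomials in $g$ of lower degree. Exactly $N_a(n,t)$ monomials of degree $<t$ remain, which proves the assertion.

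\medskip
\noindent\textit{Step 4: the image of $V_{t-1}$ has codimension $O(q^{d-1})$.}
The ring $Gr=\bigoplus_m\m^m\cO/\m^{m+1}\cO$ is a finite module over the polynomial ring $k[\bar y]$, where $\bar y_i$ acts as the class of $x_i^s$, or equivalently of $y_i$, in degree $s$. Choose finitely many homogeneous generators $\bar w_l$, of degrees $n_l$. Since $R$ is dense in $\cO$, they lift to elements $w_l\in R\cap\m^{n_l}\cO$. Choose an integer $c_0$ such that all the $w_l$ lie in $R_{c_0s}$. These choices do not depend on $q$.

Let $\mathcal R=\cO[\tau,x_1/\tau,\dots,x_d/\tau]\subset\cO[\tau,\tau^{-1}]$ be the extended Rees algebra, so that $\mathcal R/\tau\mathcal R=Gr$. Consider
$$\mathcal M=\mathcal R[z]\Big/\Big(\big(\sigma_i(z)-y_i/\tau^s\big)_{1\le i\le d}+\big((x_1/\tau)^{sq},\dots,(x_d/\tau)^{sq}\big)^t\Big).$$
It is a finite $k[\tau]$-module. Indeed, the $z_i$ are integral over $\mathcal R$, the $x_i/\tau$ are nilpotent in $\mathcal M$, and $\mathcal R/(x_1/\tau,\dots,x_d/\tau)$ is a quotient of $(\cO/\m\cO)[\tau]$. Its special and generic fibres are
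$$\mathcal M/\tau\mathcal M=Gr\otimes_{k[\bar y]}k[z]/(\sigma_1^q,\dots,\sigma_d^q)^t,\qquad
\mathcal M\otimes_{k[\tau]}K=\widetilde R\otimes_R\big(\cO/(\m^t)^{[sq]}\cO\big),$$
where $\bar y_i$ acts on $k[z]$ as $\sigma_i$. The generic fibre surjects onto $\mathcal B$.

The monomials $z^\beta$ with $\beta_i<i$ form a basis of $k[z]$ over the symmetric polynomials. As $\sigma_j(z)^q=\sigma_j(z_1^q,\dots,z_d^q)$, those with $\beta_i<qi$ form a basis over $k[\sigma_1^q,\dots,\sigma_d^q]$. Each $\sigma_j^q$ has degree $q$ in each variable. So $\mathcal M/\tau\mathcal M$ is spanned over $k$ by the $\bar w_lz^\beta$ with
$$\beta_i<q(t-1+i),\qquad1\le i\le d.$$
These are the classes of the elements $\tau^{-n_l}w_lz^\beta$ of $\mathcal M$. By Nakayama's lemma over $k[\tau]_{(\tau)}$, the corresponding $w_lz^\beta$ span the generic fibre over $K$, hence also $\mathcal B$. Now $w_lz^\beta\in V_{t-1}$ as soon as $\beta_i+c_0\le q(t-1+i)$ for all $i$. This excludes only $O(q^{d-1})$ of the spanning elements, which proves the assertion.

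\medskip
Steps 3 and 4, with (\ref{ulrich}) and (\ref{lower}), give
$$d!\,r\,(sq)^d\,\ell(A/J)\le d!\,\delta(\lambda sq)^d\,N_a(n,t)+O(q^{d-1}).$$
Letting $q$ tend to infinity we obtain (\ref{goal}). This proves assertion 1).\hfill$\square$

\subsection{Bounding the levels of the asymptotic Samuel function}

The function $\overline{v_I}$ is unchanged by faithfully flat extension, and $\nu_I^{(d)}$ is the infimum of the ratios $m/m'$ with $\m^m\subset I^{m'}$. For $j\in\N$ put $t_j=\max(0,\lceil(\theta-j)a_d\rceil)$. Since $\overline{v_I}(\m)\ge1/a_d$, the ideal $I_{\ge\theta}$ contains
$$J'=\sum_{j\ge0}I^j\m^{t_j}.$$
It suffices to bound $\ell(A/J')$, and for this we may assume that $k$ is infinite. Let $Q$ be a reduction of $I$ with $d$ generators. The module $(Q^j+J')/(Q^{j+1}+J')$ is generated by $\binom{j+d-1}{d-1}$ elements and is killed by $Q+\m^{t_j}$. Moreover $Q^j\subset J'$ for $j\ge\theta$. Applying 1) to $Q$ we get
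$$\ell(A/J')\le\sum_{0\le j<\theta}\binom{j+d-1}{d-1}N_a(1,t_j).$$
The term of index $j$ counts the pairs $(\alpha,\beta)$ of assertion 2) with $|\alpha|=j$. This completes the proof of \ref{main}.\hfill$\square$

\section{On the cases of equality}

Homogeneous complete intersections give equality in (\ref{hickel}), and their exponents $\nu_I^{(i)}$ are their degrees ([Hi] Prop.~5.1 and its proof). They also show that no value of our bounds can be lowered.

\begin{prop}\label{sharp}\textrm{ }\\
Let $f_1,\dots,f_d\in k[x_1,\dots,x_d]$ be a regular sequence of forms of degrees $a_1\le\dots\le a_d$, and $I=(f_1,\dots,f_d)\subset A=k[[x]]$. Then $I$ satisfies all the hypotheses of \ref{main}, and:
\begin{itemize}
\item[1)] Equality holds in \ref{main} 1) for all $n$ and $t$.
\item[2)] If the $f_i$ of degree $<a_d$ generate a radical ideal of $k[x]$, then equality holds in \ref{main} 2) for all $\theta$.
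\end{itemize}
\end{prop}

\begin{proof}
B\'ezout's theorem on a general $j$-plane gives (\ref{hyp}). The ideal $\sum f_i\m^{a_d-a_i}$ is $\m$-primary and generated by forms of degree $a_d$, so it is a reduction of $\m^{a_d}$. Hence $\nu_I^{(d)}\le a_d$.

The ring $k[x]$ is a graded free module over $k[f]$. So the Hilbert series of $k[x]/(f)^n$ depends only on $a$ and $n$, which gives 1).

For 2), let $h$ be the number of indices with $a_i<a_d$, and write
$$A=k[[x,T_1,\dots,T_h]]/(f_1-T_1,\dots,f_h-T_h).$$
Give weight $1$ to the $x_i$ and weight $a_d$ to the $T_i$, and let $w$ be the order function of the induced filtration on $A$. The initial forms $f_1,\dots,f_h$ of the relations are a regular sequence. So the associated graded ring is $k[x,T]/(f_1,\dots,f_h)$. It is reduced, so $w(g^m)=m\,w(g)$ for all $g\in A$. Since $w\ge a_d$ on $I$, we get $a_d\,\overline{v_I}\le w$. Hence $\ell(A/I_{\ge\theta})$ is at least the dimension of the part of degree $<\theta a_d$ of the graded ring. Its Hilbert series is
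$$\frac{\prod_{i\le h}(1-z^{a_i})}{(1-z)^d(1-z^{a_d})^h}=\frac{\prod_{i\le d}(1+z+\dots+z^{a_i-1})}{(1-z^{a_d})^d},$$
so this dimension is exactly the bound in \ref{main} 2).
\end{proof}

Over an infinite field, the condition in 2) can be met for every $a$. Take $f_d=x_d^{a_d}$ and, for $i<d$, let $f_i$ be a product of $a_i$ distinct forms $x_i-cx_d$. The condition cannot be omitted. For $a=(2,4)$ and $\theta=1$ the bound is $7$, whereas the integral closure of $(x_1^2,x_2^4)$ has colength $6$.

\begin{rem}\label{example}\textrm{ }\\
1) Equality in (\ref{hickel}) does not force equality in \ref{main}. Let $f_1=y^2-x^4$, $f_2=x^2y$ and $I=(f_1,f_2)\subset\mathbb C[[x,y]]$. The relation $(x^4)^2+f_1x^4-f_2^2=0$ shows that $I$ has the same integral closure as $(y^2,x^4)$. So its exponents are $(2,4)$ and $e(I)=8$. Its initial ideal is $(y^2,x^2y,x^6)$, which contains no regular sequence of degrees $(2,4)$. The values of $\ell(A/(I+\m^t))$ for $t=1,\dots,6$ are $1,3,5,6,7,8$, against $1,3,5,7,8,8$ for $N_a(1,t)$. In particular, \ref{main} 1) does not extend to the first differences in $t$.\\
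2) Two questions are not settled here. The proof does not cover regular local rings of mixed characteristic. And when the $\nu_I^{(i)}$ are not integers, the theorem applies with $a_i=\lceil\nu_I^{(i)}\rceil$, but we do not know the optimal bound at each level in terms of the rational exponents themselves.
\end{rem}

\vspace{10pt}
\centerline{\textit{BIBLIOGRAPHY}}
\vspace{10pt}

\noindent [B] C. Bivi\`a-Ausina, \textit{The sequence of mixed \L ojasiewicz exponents associated to pairs of ideals}, arXiv:1904.05292.

\noindent [B-F] C. Bivi\`a-Ausina, T. Fukui, \textit{Mixed \L ojasiewicz exponents and log canonical thresholds of ideals}, J. Pure Appl. Algebra $\mathbf{220}$ (2016), 223--245.

\noindent [E-K-L] L. Ein, O. K\"uchle, R. Lazarsfeld, \textit{Local positivity of ample line bundles}, J. Differential Geom. $\mathbf{42}$ (1995), 193--219.

\noindent [E-S] D. Eisenbud, F.-O. Schreyer, \textit{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. $\mathbf{22}$ (2009), 859--888.

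\noindent [F] W. Fulton, \textit{Intersection Theory}, second edition, Springer 1998.

\noindent [Ha] T. H. H\`a, \textit{An algebraic theory of \L ojasiewicz exponents}, arXiv:2602.18410.

\noindent [Hi] M. Hickel, \textit{Fonction asymptotique de Samuel des sections hyperplanes et multiplicit\'e}, arXiv:0901.1653.

\noindent [H-S] C. Huneke, I. Swanson, \textit{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press 2006.

\noindent [I-M-W] S. B. Iyengar, L. Ma, M. E. Walker, \textit{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory $\mathbf{16}$ (2022); arXiv:2104.10140.

\noindent [J-M-R] J. Jelisiejew, S. K. Masuti, M. E. Rossi, \textit{On the Hilbert function of Artinian local complete intersections of codimension three}, arXiv:2202.04021.

\noindent [K] O. K\"uchle, \textit{Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier $\mathbf{46}$ (1996), 63--71.

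\noindent [L] R. Lazarsfeld, \textit{Positivity in Algebraic Geometry I}, Springer 2004.

\noindent [Ma] L. Ma, \textit{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. $\mathbf{231}$ (2023); arXiv:2005.02338.

\noindent [Mac] F. S. Macaulay, \textit{On a method of dealing with the intersections of plane curves}, Trans. Amer. Math. Soc. $\mathbf{5}$ (1904), 385--410.

\noindent [S] J.-P. Serre, \textit{Local Algebra}, Springer 2000.

\noindent [T] B. Teissier, \textit{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque $\mathbf{7}$--$\mathbf{8}$ (1973), 285--362.

\end{document}
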